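\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Quantum-to-classical crossover of Lagrangian statistics in a
superfluid/normal fluid model with finite switching rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tracer particles in turbulent superfluid helium have velocity distributions
with $v^{-3}$ tails, which disappear when the velocity is measured over a
longer time $\tau$. Models in which the particle alternates between
superfluid (S) and normal (N) phases have so far given these tails only for
$\tau=0$ and only in the adiabatic approximation. We remove both
restrictions. We prove that $\chi^2$-distributed friction with independent
Poisson switching and fixed noise strength gives exponential tails at every
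nonzero rate, and we give switching rules for which the mixture of Gaussian
and power law is exact at every rate. With time scales set by the quantum of
circulation, we derive the scaling function that cuts off the power law and
show that the flatness passes from an explicit $1/(\tau\ln^2\tau)$ law to
$3+O(1/\tau)$. The same dynamics yields acceleration tails with exponents
$-2$ and $-5/3$ for weak friction, and an exact correlation function.
\end{abstract}

\maketitle

Particle tracking in turbulent superfluid helium has shown that the velocity
statistics depends on how finely a trajectory is resolved. Paoletti et al.\
\cite{paoletti} found densities that decay like $v^{-3}$. Similar tails occur
in Gross-Pitaevskii simulations \cite{white} and in both thermally and
mechanically driven flows \cite{lm16}. La Mantia and Skrbek
\cite{lm14a,lm14b} observed that they give way to a nearly Gaussian shape once
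the scale probed exceeds the mean distance $\ell$ between vortices, as had
been seen for spatial averages in vortex filament simulations \cite{bb11}.
For accelerations, a kinematic argument and simulations point to an
$a^{-5/3}$ tail \cite{bb14}. Recently Goodwin et al.\ \cite{goodwin} followed
tracers down to 0.14 K and again saw the power law removed by time averaging.
On the theoretical side, Beck and Miah \cite{bm} obtained the exponent $-3$
from a superstatistical Langevin equation \cite{super}. Miah and Beck
\cite{mb} then accounted for the Gaussian core by letting the particle pass
through a random sequence of superfluid (S) and normal (N) phases. Their
density rests on the adiabatic approximation, in which the particle
equilibrates during every phase. The dependence on scale enters through
adjustable weights, accelerations need a separate model, and correlations are
computed with frozen parameters.

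In this paper we treat the S/N dynamics without the adiabatic approximation,
and we study the quantity that is actually measured, the displacement during
a time $\tau$ divided by $\tau$. Much is known about instantaneous values in
linear Langevin equations with Markov switching
\cite{saporta,bardet,lindskog,alsmeyer}. The stationary law is a mixture of
Gaussians, and with finitely many states and Gaussian noise it has a power law
tail only if the friction is sometimes negative. Here the friction is
positive, and we show that the tail of \cite{mb} is lost when the symbols
switch independently at a nonzero rate. It is restored, exactly and at any
rate, if the switching is suitably coupled to the velocity.

Our main result is the crossover of the resulting model from quantum to
classical statistics. We find a necessary and sufficient condition for the
measured velocity to have a Gaussian cutoff, the scaling form of this cutoff,
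and the flatness at small and large $\tau$
[eqs.~(\ref{bound}), (\ref{scal}), (\ref{flat}) and (\ref{clt})]. We know of
no earlier stochastic model of the tracer from which this crossover has been
derived. Acceleration statistics and correlation functions then follow from
the same equations.

We start from the local dynamics of \cite{mb},
\begin{equation}
\dot{\bv}=-\gamma\bv+\omega\,\boldsymbol{e}\times\bv+\sigma\boldsymbol{L}(t),
\label{lang}
\end{equation}
where $\boldsymbol{L}$ is unit Gaussian white noise and any mean drift has
been subtracted. The local variance is $\theta=1/\beta=\sigma^2/2\gamma$. We
call the current symbol together with its parameters the label $\xi$, and
denote its distribution by $\mu$. The symbol N has probability $w_N$ and fixed
parameters $\theta_N,\gamma_0,\omega_0$. The symbol S has probability
$w_S=1-w_N\in(0,1)$, and its $\beta$ is exponentially distributed ($\chi^2$
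with two degrees of freedom) with mean $\beta_0$. In both phases the axis
$\boldsymbol{e}$ is uniform on the sphere. For one velocity component $v$ the
adiabatic approximation gives \cite{mb}
\begin{equation}
p(v)=w_N\frac{e^{-v^2/2\theta_N}}{\sqrt{2\pi\theta_N}}
+w_S\frac{\sqrt{\beta_0}}{(2+\beta_0v^2)^{3/2}},
\label{mix}
\end{equation}
with tail $(w_S/\beta_0)|v|^{-3}$.

Let us first test this approximation. Suppose that the labels form a
stationary ergodic process independent of $\boldsymbol{L}$, with arbitrary
memory, and that $\sigma\le\sigma_m$. Rotations do not change an isotropic
covariance. Given the history of the labels, the stationary $\bv$ is therefore
an isotropic Gaussian whose variance $\Theta$ obeys
\begin{equation}
\dot\Theta=\sigma^2-2\gamma\Theta .
\label{Theta}
\end{equation}
Hence $\Theta(t)\le\sigma_m^2t+\Theta(0)\exp(-2\int_0^t\gamma)$. Take
$t=x/2\sigma_m^2$. If $\Theta(0)\le2x$ and $\int_0^t\gamma\ge\ln2$, then
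$\Theta(t)\le x$. By stationarity,
\begin{equation}
P(x<\Theta\le2x)\le P\Big(\int_0^t\gamma\,dt'<\ln2\Big).
\label{memory}
\end{equation}
If the right side is $o(1/t)$, summing over $x,2x,4x,\dots$ gives
$P(\Theta>x)=o(1/x)$. Write $v=\sqrt{\Theta}\,\eta$, where $\eta$ denotes an
independent standard Gaussian variable. Dominated convergence then gives
$P(|v|>V)=o(V^{-2})$. With bounded noise, a $v^{-3}$ tail is thus impossible
whenever almost undamped stretches of length $t$ have probability $o(1/t)$.
For independent symbols of fixed duration that probability is exponentially
small.

The true tail can be found for the simplest realization of \cite{mb}. Let
$\sigma=\sigma_S$ be fixed in phase S, so that the friction is
$\chi^2$-distributed, and let the label be redrawn from $\mu$ at Poisson times
of rate $\lambda>0$. Then
\begin{equation}
\lim_{V\to\infty}\frac{\ln P(|v|>V)}{V}=-\frac{\sqrt{2\lambda}}{\sigma_S}.
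\label{expo}
\end{equation}
For the lower bound, consider the event that the current symbol is S, is older
than $t$, and has $\gamma<t^{-2}$. Its probability is of order
$t^{-2}e^{-\lambda t}$, and it implies $\Theta\ge\sigma_S^2te^{-2/t}$. So
$-\ln P(|v|>V)\le\lambda t+V^2/2\sigma_S^2t+o(V)$ for
$t=V/(\sigma_S\sqrt{2\lambda})$, as required. For the upper bound, fix
$0<s<\lambda/\sigma_S^2$ and put
$W=e^{s\Theta}(1+A\,1_{\gamma<\epsilon})$ and $p_\epsilon=P(\gamma<\epsilon)$,
where $\epsilon<\gamma_0$. The generator $\mathcal G$ of $(\xi,\Theta)$
satisfies
\begin{equation*}
\frac{\mathcal GW}{W}\le
\begin{cases}
s\sigma_S^2-\lambda(1-p_\epsilon)A/(1+A), & \gamma<\epsilon,\\
s\sigma_m^2-2s\epsilon\Theta+\lambda Ap_\epsilon, & \gamma\ge\epsilon .
\end{cases}
\end{equation*}
The first line is negative for small $\epsilon$ and large $A$, and the second
tends to $-\infty$ with $\Theta$. Thus $\mathcal GW\le-\delta W+\text{const}$
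with $\delta>0$, and the stationary mean of $W$ is finite. It follows that
$\langle e^{qv}\rangle=\langle e^{q^2\Theta/2}\rangle$ is finite for
$|q|<\sqrt{2\lambda}/\sigma_S$, which proves eq.~(\ref{expo}). This is a
continuum analogue of the zero-friction case in \cite{bardet}. The labels that
should produce the tail of eq.~(\ref{mix}) are those that relax most slowly,
and they end before the particle has become fast.

We now make eq.~(\ref{mix}) exact. Let the switching times be any stationary
point process of finite rate $\lambda$, independent of all other randomness.
They may be periodic, Poissonian or strongly correlated, and a symbol may be
repeated. Let $G_\theta$ be the isotropic Gaussian density of variance
$\theta$, and put
\begin{equation}
\Pi(d\xi,d\bv)=\mu(d\xi)\,G_\theta(\bv)\,d\bv .
\end{equation}
At a switch, $(\xi,\bv)$ is updated by a Markov kernel $\mathcal K$. We call
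$\mathcal K$ admissible if it leaves $\Pi$ invariant. Between switches
eq.~(\ref{lang}) also leaves $\Pi$ invariant. Started from $\Pi$, the state
therefore has law $\Pi$ at all times, even conditionally on the switching
times, and eq.~(\ref{mix}) holds for every $\lambda$.

There are two natural admissible rules. In rule (i) the velocity is kept and
the new label is drawn from $\Pi(d\xi|\bv)$. The odds of S against N are then
\begin{equation}
\frac{w_S|_{\bv}}{w_N|_{\bv}}=
\frac{3w_S\beta_0^{3/2}}
{2\pi w_N(2+\beta_0|\bv|^2)^{5/2}\,G_{\theta_N}(\bv)},
\label{odds}
\end{equation}
and in phase S the new $\beta$ has a density proportional to
$\beta^{3/2}\exp[-\beta(1/\beta_0+|\bv|^2/2)]$. Fast particles almost always
enter S. This turns the conditioning on velocity proposed in \cite{mb} into a
dynamical law; the same device underlies simulated tempering \cite{marinari}.
In rule (ii) the new label $\xi'$ is drawn from $\mu$, and $\bv$ is multiplied
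by $\sqrt{\theta'/\theta}$. This is a jump version of the rescaling used in
well-mixed Lagrangian models \cite{thomson}.

It remains to fix the time scales. Let $k=\kappa/2\pi$, where $\kappa$ is the
quantum of circulation. At distance $r$ from a vortex the velocity scale is
$k/r$ and the angular frequency is $k/r^2$ \cite{bm}. Up to a factor, the
latter is the only rate that can be formed from $\kappa$ and $r$. In phase S
we therefore take
\begin{equation}
\theta=\frac{k^2}{r^2},\qquad \omega=\frac{\theta}{k},\qquad
\gamma=\gamma_0+\alpha\omega ,
\label{rates}
\end{equation}
with a dimensionless friction coefficient $\alpha>0$. For Poisson distributed
straight vortices of length density $\ell^{-2}$, the squared distance to the
nearest one is exponential with mean $\ell^2/\pi$. This reproduces the assumed
law of $\beta$ and identifies the time $t_0=k\beta_0$ as $2\ell^2/\kappa$.
Equation~(\ref{rates}) makes relaxation fastest near the core, whereas in
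\cite{bm,mb} it is slowest there. We shall see that this change is needed for
the tails to disappear.

Let $X(t)=\int_0^tv\,dt'$, so that the measured velocity is
$V_\tau=X(\tau)/\tau$. We claim that if $\theta/\gamma\le D$ for all labels,
then for every admissible rule, all switching times and all $\tau>0$,
\begin{equation}
P(|V_\tau|>V)\le2\exp\Big(-\frac{\tau V^2}{4D}\Big).
\label{bound}
\end{equation}
For eq.~(\ref{rates}) one can take $D=\max(\theta_N/\gamma_0,k/\alpha)$.

To prove this we work with functions $f(\xi,\bv)$ and the norm of $L^2(\Pi)$.
The generator $\mathcal L_0$ of eq.~(\ref{lang}) has an antisymmetric rotation
term, so that
$-\re\langle\bar f\mathcal L_0f\rangle=\mathcal E_0(f)
\equiv\langle\gamma\theta|\nabla_{\bv}f|^2\rangle$.
Gaussian integration by parts gives
$\langle vf\rangle=\langle\theta\,\partial_vf\rangle$. By the Cauchy-Schwarz
inequality,
\begin{equation}
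\begin{split}
|\langle vf\rangle|&\le\sqrt{D\mathcal E_0(f)},\\
|\langle v|f|^2\rangle|&\le2\sqrt{D\mathcal E_0(f)}\,\|f\| .
\end{split}
\label{cs}
\end{equation}
For real $q$, a solution of the Feynman-Kac equation
$\dot f=(\mathcal L_0+qv)f$ thus obeys
\begin{equation*}
\frac12\frac{d}{dt}\|f\|^2\le-\mathcal E_0+2|q|\sqrt{D\mathcal E_0}\,\|f\|
\le q^2D\|f\|^2 ,
\end{equation*}
an estimate of the type used by Wu \cite{wu}. Given the switching times,
$\langle e^{qX(\tau)}\rangle$ is obtained by applying these evolutions and
$\mathcal K$ alternately to the function 1 and averaging. Invariance of $\Pi$
and Jensen's inequality give $\|\mathcal K\|\le1$. Hence
$\langle e^{qX(\tau)}\rangle\le e^{q^2D\tau}$, and Markov's inequality with
$q=\pm V/2D$ gives eq.~(\ref{bound}). To avoid an unbounded potential, here
and below one first clips $v$ at $\pm M$ in the definition of $X$. The factor
$\theta$ in the integration by parts is then replaced by a function between 0
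and $\theta$, so eq.~(\ref{cs}) still holds. The exponential bound is uniform
in $M$ and justifies the limit $M\to\infty$.

For the converse, consider a window without a switch. Such windows have
positive probability if $\lambda\tau<1$, and for every $\tau$ if the switching
is Poissonian. Let $c$ be the cosine of the angle between $\boldsymbol{e}$ and
the measured direction; $|c|$ is uniform on $[0,1]$. For a fixed label the
correlation function of $v$ is
$\theta e^{-\gamma t}[c^2+(1-c^2)\cos\omega t]$. So $V_\tau$ is Gaussian with
variance
\begin{equation}
\theta\big[c^2\phi(\gamma\tau)+(1-c^2)\re\phi(\gamma\tau+i\omega\tau)\big],
\label{frozen}
\end{equation}
where
\begin{equation}
\phi(z)=2\int_0^1(1-s)e^{-zs}ds=\frac{2(z-1+e^{-z})}{z^2}.
\label{phi}
\end{equation}
Both terms in eq.~(\ref{frozen}) are variances, so the bracket lies between
$c^2\phi(\gamma\tau)$ and $\phi(\gamma\tau)$. For $z>0$ one has
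$2/(2+z)\le\phi(z)\le\min(1,2/z)$. The variance is therefore at least
$2c^2\theta/(2+\gamma\tau)$. If $\gamma$ stays bounded near the core, as in
\cite{bm,mb}, then $P(|V_\tau|>V)\ge\text{const}\,V^{-2}$ for large $V$, and
time averaging does not remove the power law. If $\gamma\ge\gamma_0$ and
$\theta/\gamma$ is essentially unbounded, so is the variance, and no Gaussian
bound can hold. For friction bounded below, the measured velocity thus has a
Gaussian cutoff {\em if and only if} $\theta/\gamma$ is bounded.
Equation~(\ref{rates}), assumed from now on, has the slowest growth of
$\gamma$ that achieves this.

Let us now determine the shape of the cutoff for small $\tau$. A window
contains a switch with probability at most $\lambda\tau$. Given the switching
times, we have $\langle|V_\tau|\rangle\le\langle|v|\rangle<\infty$, and
eq.~(\ref{bound}) gives
\begin{equation*}
\langle|V_\tau|^n\rangle\le
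\langle|V_\tau|\rangle^{1/2}\langle|V_\tau|^{2n-1}\rangle^{1/2}
=O(\tau^{1/4-n/2}).
\end{equation*}
Windows with a switch therefore contribute $O(\tau^{1/4})$ to
$\langle V_\tau^2\rangle$ and $O(\tau^{-3/4})$ to $\langle V_\tau^4\rangle$.
By Markov's inequality they contribute $O(\tau^{3/2})$ to
$P(|V_\tau|>y\sqrt{k/\tau})$ at fixed $y>0$. Windows with a single N label
contribute an exponentially small amount to this probability. For windows with
a single S label we use the variable $x=\omega\tau$. Then $\theta=kx/\tau$,
and the weight of the label is
\begin{equation}
\frac{w_S\tau}{t_0}\,e^{-\tau/(t_0x)}\,\frac{dx}{x^2}.
\label{weight}
\end{equation}
With $\zeta=\alpha+i$, the bracket in eq.~(\ref{frozen}) tends to
\begin{equation}
h_\phi(x,c)=c^2\phi(\alpha x)+(1-c^2)\re\phi(\zeta x).
\end{equation}
Since the bracket never exceeds 1, dominated convergence gives
\begin{equation}
\begin{split}
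&P\big(|V_\tau|>y\sqrt{k/\tau}\big)
=\frac{w_S\tau}{t_0}\big[\Phi_\phi(y)+o(1)\big],\\
&\Phi_\phi(y)=\int_0^1dc\int_0^\infty\frac{dx}{x^2}\,
\erfc\frac{y}{\sqrt{2xh_\phi(x,c)}}.
\end{split}
\label{scal}
\end{equation}
Rescaling $x$ by $y^2$ shows that $y^2\Phi_\phi(y)\to1$ for $y\to0$, which
matches the tail of eq.~(\ref{mix}). For large $y$ the decay is Gaussian,
because $xh_\phi\le2/\alpha$. The function $\Phi_\phi$ depends on $\alpha$
alone. It is the same for all admissible rules, all statistics of the
switching times, and all parameters of phase N.

The flatness $F=\langle V_\tau^4\rangle/\langle V_\tau^2\rangle^2$ can be
obtained in closed form in this limit. For a fixed label the fourth moment is
three times the square of eq.~(\ref{frozen}). We integrate it with the weight
(\ref{weight}), using $h_\phi\le\min(1,2/\alpha x)$. Dropping $\gamma_0\tau$
and the exponential in the weight causes a relative error $O(\tau\ln\tau)$,
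and phase N contributes $O(1)$. Hence
\begin{equation}
\langle V_\tau^4\rangle=\frac{3w_St_0I(\alpha)}{\beta_0^2\,\tau}
+O(\tau^{-3/4}),
\label{four}
\end{equation}
where $I=\int_0^1dc\int_0^\infty h_\phi^2\,dx$. The averages of $c^4$,
$c^2(1-c^2)$ and $(1-c^2)^2$ are $1/5$, $2/15$ and $8/15$, so that
\begin{equation*}
I=\tfrac15J(\alpha,\alpha)
+\tfrac4{15}\re\big[J(\alpha,\zeta)+J(\zeta,\zeta)+J(\zeta,\bar\zeta)\big].
\end{equation*}
Here $J(p,q)=\int_0^\infty\phi(px)\phi(qx)\,dx$. By eq.~(\ref{phi}) this is an
elementary integral,
\begin{equation*}
\begin{split}
J&=4\int_0^1\!\!\int_0^1\frac{(1-s)(1-s')}{ps+qs'}\,ds\,ds'\\
&=\frac{2}{3p^2q^2}\big[(p+q)^3\ln(p+q)-pq(p+q)\\
&\qquad\quad-p^2(p+3q)\ln p-q^2(q+3p)\ln q\big],
\end{split}
\end{equation*}
with principal logarithms. For the second moment, and for later use, let
$m_j(t)$ be the average of $\theta^{j/2}e^{-\gamma t}(1+2\cos\omega t)/3$ over
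$\mu$. Explicitly,
\begin{equation}
\begin{split}
m_j(t)=\frac{e^{-\gamma_0t}}{3}\Big\{&w_N\theta_N^{j/2}(1+2\cos\omega_0t)\\
+\frac{w_S}{\beta_0^{j/2}}&\Big[B_j\Big(\frac{\alpha t}{t_0}\Big)
+2\re B_j\Big(\frac{\zeta t}{t_0}\Big)\Big]\Big\},
\end{split}
\label{mj}
\end{equation}
where, in terms of modified Bessel functions,
\begin{equation*}
B_j(z)=\int_0^\infty\frac{e^{-s-z/s}}{s^{j/2}}\,ds
=2z^{(2-j)/4}K_{1-j/2}(2\sqrt z).
\end{equation*}
The second moment in a window without a switch is
$2\int_0^1(1-s)m_2(\tau s)\,ds$. For small $z$ one has
$B_2(z)=-\ln z-2\gamma_E+O(z\ln z)$, where $\gamma_E$ is Euler's constant.
Since $-2\int_0^1(1-s)\ln s\,ds=3/2$, we obtain
\begin{equation}
\begin{split}
&\langle V_\tau^2\rangle=\frac{w_S}{\beta_0}\Big[\ln\frac{t_0}{\tau}+b\Big]
+O(\tau^{1/4}),\\
&b=\frac{w_N}{w_S}\beta_0\theta_N+\frac32-2\gamma_E
-\frac13\ln[\alpha(1+\alpha^2)].
\end{split}
\label{two}
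\end{equation}
The variance is finite without the velocity cutoff that had to be imposed in
\cite{bm,mb}. Combining eqs.~(\ref{four}) and (\ref{two}) gives, for
$\tau\to0$,
\begin{equation}
F(\tau)=\frac{3I(\alpha)}{w_S}\,
\frac{t_0/\tau}{[\ln(t_0/\tau)+b]^2}\,\big[1+O(\tau^{1/4})\big].
\label{flat}
\end{equation}
This dependence on $\tau$ could be guessed by cutting off a $v^{-3}$ tail at
the velocity $\sqrt{\kappa/\tau}$ familiar from reconnections \cite{paoletti}.
Here the cutoff and the constants $I$ and $b$ come from the dynamics.

Next we consider large $\tau$, for Poisson switching with rule (i) or (ii). We
show that for every $\lambda>0$ the normalized cumulants of $V_\tau$ of order
$n\ge3$ are $O(\tau^{1-n/2})$. The standardized velocity therefore becomes
Gaussian, with
\begin{equation}
F(\tau)=3+O(1/\tau).
\label{clt}
\end{equation}
Bounds of this kind are known for bounded observables \cite{lezaud}. A
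separate argument is needed here because $v$ has infinite variance.

The first step is a spectral gap. The generator is
$\mathcal L=\mathcal L_0+\lambda(\mathcal K-1)$, and $\mathcal K$ is the
orthogonal projection onto functions of $\bv$ in rule (i) and of
$\bv/\sqrt\theta$ in rule (ii). Let $\mathcal P$ be the projection onto
functions of $\xi$, and let $\rho$ be the norm of $\mathcal{PK}$ on functions
of mean zero. On such functions the sum of the two projections has norm at
most $1+\rho$. The Gaussian Poincar\'e inequality gives
$\mathcal E_0(f)\ge\gamma_0\|f-\mathcal Pf\|^2$. For $\langle f\rangle=0$ we
conclude that
\begin{equation}
\mathcal E(f)\equiv\mathcal E_0(f)+\lambda\|f-\mathcal Kf\|^2\ge g\|f\|^2,
\label{gap}
\end{equation}
where $g=(1-\rho)\min(\gamma_0,\lambda)$. In rule (ii), $\rho=0$, because
$\xi$ and $\bv/\sqrt\theta$ are independent. In rule (i), $\mathcal{KPK}$ is
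the transition operator of the reversible chain that draws $\xi$ from
$\Pi(d\xi|\bv)$ and then $\bv'$ from $G_\theta$. The conditional law of
$\beta$ given after eq.~(\ref{odds}) yields
\begin{equation*}
\begin{split}
\langle|\bv'|\rangle_{\bv}&\le\sqrt{\frac8\pi}\bigg[\sqrt{\theta_N}
+\frac{4}{3\sqrt\pi}\sqrt{\frac1{\beta_0}+\frac{|\bv|^2}{2}}\,\bigg]\\
&\le\frac{8}{3\pi}|\bv|+\text{const}.
\end{split}
\end{equation*}
The factor $8/3\pi$ is less than 1. On every ball $w_N|_{\bv}$ is bounded away
from zero, so the transition law dominates a multiple of $G_{\theta_N}$. These
drift and minorization conditions imply geometric ergodicity \cite{meyn}. A
reversible, geometrically ergodic chain has norm less than 1 on square
integrable functions of mean zero \cite{roberts}. Thus $\rho^2<1$, and $g>0$
for both rules.

The second step controls $Z(t)=\langle e^{qX(t)}\rangle$ for complex $q$.
Write the solution of $\dot f=(\mathcal L+qv)f$, $f(0)=1$, as $f=Z(1+R)$ with
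$\langle R\rangle=0$. Then
\begin{equation}
\begin{split}
\dot Z/Z&=q\langle vR\rangle,\\
\dot R&=\mathcal LR+q\,(v-\langle vR\rangle)(1+R).
\end{split}
\label{ric}
\end{equation}
Equation~(\ref{cs}) gives, with $\mathcal E=\mathcal E(R)$,
\begin{equation*}
\frac12\frac{d}{dt}\|R\|^2\le-\mathcal E+|q|\sqrt{D\mathcal E}\,(1+\|R\|)^2 .
\end{equation*}
As long as $\|R\|\le1$, this implies
$d\|R\|^2/dt\le-\mathcal E+16|q|^2D$. Since $R(0)=0$, eq.~(\ref{gap}) gives
$\|R\|^2\le16|q|^2D/g$, and integration gives
$\int_0^t\mathcal E\le16|q|^2Dt$. The first of eqs.~(\ref{ric}) then yields
\begin{equation*}
|\ln Z(t)|\le|q|\int_0^t\sqrt{D\mathcal E}\,dt'\le4|q|^2Dt .
\end{equation*}
For $|q|<q_0=\frac14\sqrt{g/D}$, therefore, $\|R\|$ never reaches 1 and $Z$
never vanishes. So $\ln Z$ is analytic in this disc for all $t$, and Cauchy's
estimate bounds the cumulants by
\begin{equation}
|\langle X(t)^n\rangle_c|\le4\,n!\,D\,t\,q_0^{\,2-n}.
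\label{cum}
\end{equation}

Finally, the variance grows at least linearly. The term of $R$ of first order
in $q$, which we call $R_1(t)$, is the mean of $X(t)$ given the initial state.
By eq.~(\ref{ric}), $\dot R_1=\mathcal LR_1+v$ and
$d\langle X^2\rangle/dt=2\langle vR_1\rangle$. Hence
\begin{equation*}
\langle X^2\rangle=\|R_1\|^2+2\int_0^t\mathcal E(R_1)\,dt'
\ge2g\int_0^t\|R_1\|^2dt'.
\end{equation*}
The inequality between the outer terms survives removal of the clipping. Since
$R_1(s)/s\to v$ in the mean as $s\to0$, we can fix $s$ with $\|R_1(s)\|>0$.
The Markov property gives $R_1(t+s)=R_1(s)+e^{s\mathcal L}R_1(t)$, so
$\|R_1(t+s)\|+\|R_1(t)\|\ge\|R_1(s)\|$ for all $t$. The last integral thus
grows at least linearly. Dividing eq.~(\ref{cum}) by
$\langle X^2\rangle^{n/2}$ proves the claim and eq.~(\ref{clt}).

These results can be set against the experiments. The power law in
eq.~(\ref{mix}) starts at velocities of order $\beta_0^{-1/2}$ or larger, and
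by eq.~(\ref{bound}) it ends near $\sqrt{D/\tau}$. For $D=k/\alpha$ the two
scales meet at $\tau=t_0/\alpha$. During this time a particle of speed
$\beta_0^{-1/2}$ travels a distance $\ell/(\alpha\sqrt\pi)$. The crossover
length is thus proportional to the intervortex distance, in qualitative
agreement with \cite{lm14a,lm14b,bb11}, although $w_S$ does not depend on the
scale. We have not fitted any data, but two tests need no adjustable
parameters. By eq.~(\ref{scal}), the tails of $\tau^{-1}P(|V_\tau|>V)$ for
different small $\tau$ should collapse when plotted against $V\sqrt\tau$. By
eq.~(\ref{two}), the slope of $\langle V_\tau^2\rangle$ against $\ln(1/\tau)$
should equal the amplitude of the $|v|^{-3}$ tail. These tests require
$\tau\ll t_0,\lambda^{-1},\gamma_0^{-1}$, and also $\tau\gg r_p^2/k$, because
we have neglected the particle radius $r_p$. For $\ell=100\,\mu$m and
$r_p=3\,\mu$m one has $t_0\approx0.2$ s and $r_p^2/k\approx0.6$ ms. For their
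smallest particles, Goodwin et al.\ \cite{goodwin} fit the smoothed velocities
with exponential tails. If those tails persist to very large velocities,
eq.~(\ref{bound}) excludes a bounded $\theta/\gamma$ in that regime.

We turn to accelerations, measured as
$a_\tau=[X(2\tau)-2X(\tau)]/\tau^2$. For a fixed label,
$\tau^4\langle a_\tau^2\rangle=4\langle X(\tau)^2\rangle-\langle
X(2\tau)^2\rangle$. The variance of $\tau a_\tau$ is therefore given by
eq.~(\ref{frozen}) with $\phi$ replaced by
\begin{equation}
\chi(z)=4[\phi(z)-\phi(2z)]=\tfrac43z-z^2+O(z^3).
\label{chi}
\end{equation}
The bracket is now at most 4, and
$\langle|\tau a_\tau|\rangle\le2\langle|v|\rangle$ for any switching times.
The derivation of eq.~(\ref{scal}) thus applies again and gives, for every
admissible rule and $\tau\to0$,
\begin{equation}
P\big(|a_\tau|>y\sqrt{k/\tau^3}\big)
=\frac{w_S\tau}{t_0}\big[\Phi_\chi(y)+o(1)\big].
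\label{acc}
\end{equation}
For weak friction this scaling function contains two power laws. Put
$x=\alpha s$ and $y=\alpha^{3/2}Y$. As $\alpha\to0$, eq.~(\ref{chi}) gives
$xh_\chi/\alpha^3\to\frac43s^2+(1-c^2)s^3$. Since $\tau a_\tau$ is an average
of increments $v(t+\tau)-v(t)$, its variance is at most theirs, and so
$h_\chi\le2\alpha x+x^2$. By dominated convergence
$\alpha\Phi_\chi(\alpha^{3/2}Y)$ tends to
\begin{equation*}
\Psi(Y)=\int_0^\infty\frac{ds}{s^2}\,
P\Big(\eta^2\big[\tfrac43s^2+(1-c^2)s^3\big]>Y^2\Big).
\end{equation*}
Integrating over $s$ first gives $\Psi=\langle u\rangle$, where $u$ is the
positive root of $u^3=u_1^2u+u_2^3$, with $u_1=\sqrt{4/3}\,|\eta|/Y$ and
$u_2=[(1-c^2)\eta^2/Y^2]^{1/3}$. This root lies between $\max(u_1,u_2)$ and
$u_1+u_2$. Averaging over $\eta$ and $c$, we find
\begin{equation}
\max\Big(\frac{C_1}{Y},\frac{C_2}{Y^{2/3}}\Big)\le\Psi(Y)\le
\frac{C_1}{Y}+\frac{C_2}{Y^{2/3}},
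\label{twolaws}
\end{equation}
with $C_1=\sqrt{8/3\pi}$ and $C_2=2^{1/3}\Gamma(1/3)/5$. The density $-\Psi'$
is a mixture of centred Gaussians and hence monotone, so these asymptotics may
be differentiated. It behaves as $Y^{-2}$ for small $Y$, where the noise
dominates, and as $Y^{-5/3}$ for large $Y$, where rotation dominates. The
second exponent is the one obtained from $a=v^2/r$ in \cite{bb14}. The
dynamics also fixes its amplitude and its onset at
$a\sim(\alpha^3k/\tau^3)^{1/2}$. A wide $-5/3$ range needs small $\alpha$,
which may be one reason why power laws are less clear for measured
accelerations than for velocities \cite{lm14b}.

Lastly we compute the correlation function with the switching included. Since
$v$ has infinite variance, we define $C(t)$ by
$\langle X(t)^2\rangle=2\int_0^t(t-s)C(s)\,ds$. Take rule (ii), and let the
durations of the symbols be independent with any density $\psi$ of mean
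$1/\lambda$. Memory, such as long trapping near a vortex, is then carried by
$\psi$ instead of the friction kernel of \cite{mb}. Put
$Q(t)=\int_t^\infty\psi$. The time to the first switch has density
$\lambda Q$, and no switch occurs up to time $t$ with probability
$Q_2(t)=\lambda\int_t^\infty Q$.

Given the labels, $\bv/\sqrt\theta$ is a continuous Gaussian process of unit
variance. Its two-time covariance is a product of damped rotations, one for
each symbol. Averaging over the independent axes replaces the factor for a
stretch of length $t$ by the scalar $e^{-\gamma t}(1+2\cos\omega t)/3$. The
first and last stretches each carry an extra factor $\sqrt\theta$. A history
without a switch thus contributes $Q_2m_2$. Any other history contributes a
convolution of $\lambda Qm_1$, some number of factors $\psi m_0$, and $Qm_1$.
Denoting Laplace transforms by a tilde and summing the geometric series, as in
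the theory of Kubo-Anderson processes \cite{brissaud}, we obtain
\begin{equation}
\widetilde C(z)=\widetilde{Q_2m_2}(z)
+\frac{\lambda\,[\widetilde{Qm_1}(z)]^2}{1-\widetilde{\psi m_0}(z)},
\label{corr}
\end{equation}
with the $m_j$ of eq.~(\ref{mj}). Averaging frozen correlation functions, as
suggested in \cite{mb}, gives only $m_2(t)$, the limit of infinitely slow
switching. In the time domain the second term of eq.~(\ref{corr}) is bounded
by $\lambda t\,m_1(0)^2$. Hence $C(t)\simeq(w_S/\beta_0)\ln(t_0/t)$ at short
times, and the coefficient of the logarithm is again the amplitude of the
velocity tail.

In summary, we have analysed the alternating superfluid/normal fluid model at
finite switching rate and finite time resolution. With bounded noise and
independent symbols of fixed or exponential duration, the $v^{-3}$ tail is
lost. With switching that preserves the local Gaussians, the mixture of
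Gaussian and power law is exact at every rate. If relaxation near a vortex
occurs on the time scale set by the quantum of circulation, one set of
parameters gives the power law, its cutoff at velocities of order
$\sqrt{\kappa/\tau}$, the approach of the flatness to 3, the acceleration
tails and the correlation function. These are exact statements about a
stochastic model. The switching rules and eq.~(\ref{rates}) are assumptions
that we have not derived from two-fluid hydrodynamics. They can be tested
through eqs.~(\ref{scal}), (\ref{two}) and (\ref{acc}) by resampling measured
trajectories at several values of $\tau$.

\end{document}
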